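\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bcM}{\boldsymbol{\mathcal{M}}}
\newcommand{\bcW}{\boldsymbol{\mathcal{W}}}
\newcommand{\bcN}{\boldsymbol{\mathcal{N}}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\vare}{\varepsilon}
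\newcommand{\ox}{\overline{x}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tr}{\widetilde{\varrho}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\op}{o_{\mathrm{P}}}
\newcommand{\Op}{O_{\mathrm{P}}}
\newcommand{\stoch}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\proofstart}{\noindent\textbf{Proof.} }
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Thm}{Theorem.}[section]
\newtheorem{Lem}[Thm]{Lemma.}
\newtheorem{Pro}[Thm]{Proposition.}
\newtheorem{Cor}[Thm]{Corollary.}
\newtheorem{Def}[Thm]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Thm]{Remark.}

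\begin{document}

\begin{center}
{\bfseries\Large Efficient estimation and optimal unit root tests\\[2mm]
for unstable INAR($p$) processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classifications}: 62M10, 60J80, 62F12, 62F05.}
\footnotetext{\textit{Key words and phrases}: unstable INAR($p$) process, critical multi-type branching process, conditional least squares, local asymptotic quadraticity, power envelope.}}

\begin{abstract}
An asymptotic theory of inference is developed for unstable integer-valued autoregressive processes of arbitrary order whose innovations have finite variance. The limit laws of the conditional least squares estimator and of its weighted version are found, the former also for critical branching processes with immigration and any number of types. The exact likelihood is shown to be locally asymptotically quadratic. Its limit consists of a Cox--Ingersoll--Ross experiment and an independent Gaussian shift. We obtain the information bound for the coefficients, the optimal rate for the innovation mean and the power envelope for unit root tests. All three are attained by explicit procedures which do not use the innovation distribution.
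\end{abstract}

\section{Introduction}

Series of counts, such as numbers of crimes, insurance claims or natural disasters, are often so persistent that a stationary model is in doubt. For real-valued autoregressions this situation is well understood. Chan and Wei \cite{CW} found the limit law of the least squares estimator for unstable models of every order, and Jeganathan \cite{Jeg} described the local structure of the likelihood. Elliott, Rothenberg and Stock \cite{ERS} and Jansson \cite{Jan} determined how powerful a unit root test can be.

The standard autoregressive model for counts is the INAR($p$) model, due to McKenzie \cite{McK} and Al-Osh and Alzaid \cite{AA} for $p=1$ and, in the form used here, to Du and Li \cite{DL} for general $p$. It is unstable when its coefficients add up to one. Barczy, Isp\'any and Pap \cite{BIP} proved that a primitive unstable INAR($p$) process has a squared Bessel scaling limit. They also fitted a model of order 12 to a series of armed robberies, by conditional least squares (CLS) and by weighted conditional least squares (WCLS). They left two problems open: the asymptotic theory of these estimators in the unstable case, and a unit root test for general $p$.

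Later work has dealt with state spaces of dimension one and two. Barczy, Isp\'any and Pap \cite{BIP2} obtained the limit law of the CLS estimator for $p=2$. Isp\'any, K\"ormendi and Pap \cite{IKP} and K\"ormendi and Pap \cite{KP} treated critical branching processes with immigration and two types. Recently Lu and Isp\'any \cite{LI}, again for $p=2$, used the weights $1/k$ to estimate the innovation mean at rate $\sqrt{\log n}$ and to calibrate a unit root test. The papers \cite{BIP2,KP,LI} assume eighth moments, and it is suggested in \cite{KP} that less should suffice. For single-type branching processes the WCLS estimator goes back to Wei and Winnicki \cite{WW}, and the recurrent cases, which they left open, were settled by Lu \cite{Lu}. Tests and local-to-unity asymptotics for first order models are studied in \cite{ALYZ,BC,Hel,Tang}.

Less is known about optimality. Drost, van den Akker and Werker proved local asymptotic normality for stable INAR($p$) models \cite{DAW1}. They also found a Poisson limit experiment at the unit root of the INAR(1) model \cite{DAW2}, where the thinning is not random. For the Cox--Ingersoll--Ross diffusion, see Overbeck \cite{Ov} and Ben Alaya, Kebaier and Tran \cite{BKT}. We know of no efficiency bound or power envelope for an unstable INAR($p$) model with $p\geq2$.

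In this paper we solve both problems of \cite{BIP} for aperiodic models of every order, and we determine the best possible procedures. Only second moments are assumed. First we find the limit law of the CLS estimator, also for critical branching processes with any number of types, and that of the WCLS estimator. Then we expand the exact likelihood. The expansion shows that WCLS is asymptotically as good as maximum likelihood for the sum of the coefficients. For the individual coefficients it is inefficient unless they are all equal, and the loss can be arbitrarily large. An explicit correction removes the loss. For the innovation mean, WCLS has one of three rates, and we prove that none of them can be improved. Finally we identify the power envelope of unit root tests and construct tests which reach it. In contrast with the real-valued case, the envelope depends on the innovation distribution only through its mean.

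Section \ref{S2} introduces the model and the estimators. The limit theorems are stated in Section \ref{S3} and applied to testing in Section \ref{S4}. Sections \ref{S5}--\ref{S7} contain the proofs. Estimates for Laplace transforms and transition probabilities are proved in the Appendix, where the quoted martingale limit theorems are also stated.

\section{The INAR($p$) model and its estimators}\label{S2}

We write $\bone$ for a vector of ones, $\ind$ for an indicator and $|\cdot|$ for the Euclidean norm. The letter $C$ stands for a nonrandom constant which may change from line to line.

\begin{Def}
Let $\alpha_1,\dots,\alpha_p\in[0,1]$ and let $G$ be a distribution on $\ZZ_+$. The zero start INAR($p$) process is given by $X_k=0$ for $k\leq0$ and
\[
X_k=\sum_{i=1}^p\sum_{j=1}^{X_{k-i}}\xi_{k,i,j}+\vare_k,\qquad k\geq1,
\]
where $\xi_{k,i,j}$ is Bernoulli with mean $\alpha_i$, $\vare_k$ has law $G$, and all these variables are independent.
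\end{Def}

Put $\varrho:=\sum_i\alpha_i$, $\mu:=\EE\vare_1$ and $J_0:=\{i:\alpha_i>0\}$. Our standing condition is
\begin{equation}\tag{U}
\varrho=1,\qquad \gcd J_0=1,\qquad \alpha_1<1,\qquad \mu>0,\qquad \EE\vare_1^2<\infty .
\end{equation}
It implies that every $\alpha_i$ is less than one, and it allows $\alpha_p=0$. The excluded case $\alpha_1=1$ is a random walk. If $\gcd J_0>1$, the process splits into independent aperiodic ones \cite[Remark 2.2]{BIP}. Let
\begin{equation}\label{const}
m:=\sum_i i\alpha_i,\qquad \sigma^2:=\sum_i\alpha_i(1-\alpha_i),\qquad
\kappa:=\frac{\sigma^2}{2m^2},\qquad \nu:=\frac{2m\mu}{\sigma^2}.
\end{equation}
By \cite[Theorem 3.1]{BIP}, under (U) the process $(n^{-1}X_\nt)_{t\geq0}$ converges weakly to the solution of
\begin{equation}\label{SDE}
\dd\cX_t=m^{-1}\big(\mu\,\dd t+\sigma\sqrt{\cX_t}\,\dd\cW_t\big),\qquad \cX_0=0,
\end{equation}
where $\cW$ is a standard Wiener process. The variable $\cX_1$ has the gamma law with shape $\nu$ and scale $\kappa$. We put $\cM_t:=m\cX_t-\mu t$ and $\oX:=\int_0^1\cX_t\,\dd t$.

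Let $\cF_k$ be generated by all the variables $\xi$ and $\vare$ up to time $k$. We use the martingale differences
\[
M_k:=X_k-\sum_i\alpha_iX_{k-i}-\mu,\qquad N_k:=M_k-(\vare_k-\mu),
\]
and the variance $c_k:=\EE(N_k^2\mid\cF_{k-1})=\sum_i\alpha_i(1-\alpha_i)X_{k-i}$.

Fix a set $J$ of fitted lags with $J_0\subset J\subset\{1,\dots,p\}$, let $q$ be its size, and regard $\alpha$ as a vector in $\RR^J$. Put
\[
x_k:=(X_{k-j})_{j\in J},\qquad \ox_k:=q^{-1}\bone^\top x_k,\qquad \omega_k:=(\ox_k+1/q)^{-1}.
\]
The CLS estimator $(\widehat\alpha_n,\widehat\mu_n)$ and the WCLS estimator $(\ta_n,\tmu_n)$ minimize, respectively,
\[
\sum_{k=1}^n(X_k-\alpha^\top x_k-\mu)^2\qquad\text{and}\qquad
\sum_{k=1}^n\omega_k(X_k-\alpha^\top x_k-\mu)^2
\]
over $\RR^J\times\RR$. For $J=J_0$ the weights are, up to a constant factor, those of \cite[Section 4]{BIP}. Let $\widehat\varrho_n:=\bone^\top\widehat\alpha_n$ and $\tr_n:=\bone^\top\ta_n$. Let $\widetilde m_n,\ts_n^2,\widetilde\kappa_n,\widetilde\nu_n$ be the result of inserting the WCLS estimator in \eqref{const}.

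Let $\Pi$ be the orthogonal projection of $\RR^J$ onto $H:=\{w:\bone^\top w=0\}$. Define symmetric operators $K$ and $I$ on $H$ by
\begin{equation}\label{KI}
w^\top Kw:=\frac1{2\pi}\int_{-\pi}^{\pi}
\bigg|\frac{\sum_jw_j\ee^{\ii jt}}{1-\sum_j\alpha_j\ee^{\ii jt}}\bigg|^2\dd t,
\qquad
w^\top Iw:=w^\top Kw+\frac{2(\alpha^\top w)^2}{\sigma^4}.
\end{equation}
Under (U) the only zero of $1-\sum_j\alpha_jz^j$ in the closed unit disc is a simple zero at $1$. Hence $K$ and $I$ are finite and positive definite.

We shall also consider $p$-type Galton--Watson processes with immigration,
\[
Z_0=0,\qquad Z_k=\sum_{i=1}^p\sum_{j=1}^{Z_{k-1,i}}\boldsymbol\xi_{k,i,j}+\boldsymbol\vare_k .
\]
Here the offspring and immigration vectors are independent and $\ZZ_+^p$-valued, the law of $\boldsymbol\xi_{k,i,j}$ depends only on $i$, and the $\boldsymbol\vare_k$ are identically distributed with mean $b$. Let $A$ be the matrix with columns $\EE\boldsymbol\xi_{1,i,1}$, and let $\bM_k:=Z_k-AZ_{k-1}-b$. We assume the following.
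\begin{itemize}
\item[(C)] Offspring and immigration have finite second moments. The number $1$ is an algebraically simple eigenvalue of $A$, and the other eigenvalues have modulus less than $1$. Thus $A^k\to uv^\top$ with $u,v\in\RR_+^p$ and $v^\top u=1$. Finally, $v^\top b>0$.
\end{itemize}
The conditions on $A$ and $b$ hold for every critical primitive process with $b\neq0$. Put
\[
Q:=\mathrm{Id}-uv^\top,\quad B:=A-uv^\top,\quad
V:=\sum_iu_i\operatorname{Var}\boldsymbol\xi_{1,i,1},\quad
\bS:=\sum_{l=0}^\infty B^lQV(B^lQ)^\top .
\]
The spectral radius of $B$ is less than $1$, and the range of $\bS$ lies in $v^\perp$. The CLS estimator $(\widehat A_n,\widehat b_n)$ minimizes $\sum_{k\leq n}|Z_k-AZ_{k-1}-b|^2$ over all real matrices and vectors.

Under (U) the vector $Z_k=(X_k,\dots,X_{k-p+1})^\top$ satisfies (C). Here $A$ is the companion matrix, $u=\bone$, $v_j=(\alpha_j+\dots+\alpha_p)/m$, and the only nonzero entry of $V$ is $V_{11}=\sigma^2$. For $w\in H$, extended by zeros, the first entries of the row vectors $w^\top B^lQ=w^\top A^l$ have generating function $\sum_jw_jz^{j-1}/(1-\sum_j\alpha_jz^j)$. By Parseval's identity,
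\begin{equation}\label{Pars}
w^\top\bS w=\sigma^2w^\top Kw,\qquad w\in H.
\end{equation}

\section{Convergence of estimators and likelihood ratios}\label{S3}

It is part of each statement that the estimators exist and are unique with probability tending to one. We denote by $\bcN$ a standard normal vector in $H$ and by $\cN$ a standard normal variable, each independent of the other limit objects. For a continuous martingale $\mathcal Y$ put
\[
\Phi(\mathcal Y):=\int_0^1(\cX_t-\oX)\,\dd\mathcal Y_t\bigg/\int_0^1(\cX_t-\oX)^2\,\dd t .
\]

\begin{Thm}\label{CLS}
{\rm(a)} Under {\rm(U)},
\[
\Big(n(\widehat\varrho_n-1),\ \sqrt n(\widehat\alpha_n-\alpha),\ \widehat\mu_n-\mu\Big)\distr
\bigg(\Phi(\cM),\ \frac{(\int_0^1\cX_t^2\,\dd t)^{1/2}}{\oX}K^{-1/2}\bcN,\ \cM_1-\oX\,\Phi(\cM)\bigg).
\]
{\rm(b)} Assume {\rm(C)} and $\operatorname{rank}\bS=p-1$. Let $\bcW$ be a Wiener process with covariance $V$, and let $\cB$ be an independent matrix-valued Wiener process with $\EE(\cB_{1,ij}\cB_{1,kl})=V_{ik}\bS_{jl}$. Define $\cX$ and $\bcM$ by
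\begin{equation}\label{SDE2}
\cX_t=v^\top(bt+\bcM_t),\qquad \bcM_t=\int_0^t\sqrt{\cX_s}\,\dd\bcW_s .
\end{equation}
Then, jointly,
\begin{gather*}
\sqrt n(\widehat A_n-A)\distr\frac1{\oX}\Big(\int_0^1\cX_t\,\dd\cB_t\Big)\bS^+Q,\qquad
n(\widehat A_n-A)u\distr\Phi(\bcM),\\
\widehat b_n-b\distr\bcM_1-\oX\,\Phi(\bcM),\qquad
n\big(\varrho(\widehat A_n)-1\big)\distr v^\top\Phi(\bcM),
\end{gather*}
where $\bS^+$ is the Moore--Penrose inverse and $\varrho(\cdot)$ is the spectral radius.
\end{Thm}

\begin{Rem}
The rank condition holds whenever $V$ is positive definite on $u^\perp$. For two types it is the nondegeneracy condition of \cite[Theorem 3.1]{KP}, where $b$ is known and the estimator is shown to be inconsistent without it. For an INAR($p$) process, \eqref{SDE2} reduces to \eqref{SDE}.
\proofend
\end{Rem}

Thus CLS does not estimate $\mu$ consistently. WCLS does, at the rate
\[
r_n:=\sqrt{\log n}\quad\text{if }\nu>1,\qquad r_n:=\log n\quad\text{if }\nu=1,\qquad
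r_n:=n^{(1-\nu)/2}\quad\text{if }\nu<1 .
\]

\begin{Thm}\label{WCLS}
Under {\rm(U)},
\[
\big(n(\tr_n-1),\ \sqrt n(\ta_n-\alpha)\big)\distr\big(\cM_1/\oX,\ K^{-1/2}\bcN\big)
\]
and
\[
r_n(\tmu_n-\mu)\distr
\begin{cases}
\sigma\sqrt{\kappa(\nu-1)}\,\cN&\text{if }\nu>1,\\
2\mu W_\tau/\tau&\text{if }\nu=1,\\
\vartheta\,\cN/\sqrt{\cL}&\text{if }\nu<1.
\end{cases}
\]
Here $W$ is a standard Wiener process and $\tau:=\inf\{t:W_t-\min_{s\leq t}W_s=1\}$. The variable $\cL$ is the first passage time above $1$ of a subordinator with Laplace exponent $\lambda^{1-\nu}$, and $\vartheta:=\sqrt{a_2}/a_1\in(0,\infty)$ with $a_1,a_2$ given in \eqref{a12}.
\end{Thm}

\begin{Rem}
By Lemma \ref{Lap}, the chain $(Z_k)$ returns to $0$ infinitely often exactly when $\nu\leq1$. Up to constants, the three laws for $\tmu_n$ are those found for single-type processes by Wei and Winnicki \cite{WW} ($\nu>1$) and by Lu \cite{Lu} ($\nu\leq1$). For $p=2$ the estimator of \cite{LI} has rate $\sqrt{\log n}$ and asymptotic variance $\sigma^2\kappa\nu$, so $\tmu_n$ improves on it for every $\nu$.
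\proofend
\end{Rem}

We turn to the likelihood. Let $J=J_0$, so that $\alpha$ is an interior point of $[0,1]^J$. For $\theta\in\RR$ and $w\in H$, let $P^n_{\theta,w}$ be the law of $(X_1,\dots,X_n)$ when the innovation law is $G$ and the coefficient vector is
\begin{equation}\label{loc}
\alpha+\frac{w}{\sqrt n}+\frac{\theta}{qn}\bone .
\end{equation}
The sum of these coefficients is $1+\theta/n$. With the residuals $\widetilde M_k:=X_k-\ta_n^\top x_k-\tmu_n$, put
\begin{align*}
R_n&:=\frac1n\sum_{k=1}^n\omega_k\Big(\widetilde M_k^2-\sum_{j\in J}\ta_{n,j}(1-\ta_{n,j})X_{k-j}\Big)\ind\{\ox_k\geq n^{2/3}\},\\
\widetilde I_n&:=\frac1{n\ts_n^2}\sum_{k=1}^n\omega_k\Pi x_k(\Pi x_k)^\top+\frac2{\ts_n^4}\Pi\ta_n(\Pi\ta_n)^\top,
\end{align*}
and define the corrected estimator
\[
\alpha_n^*:=\ta_n-\ts_n^{-4}R_n\widetilde I_n^{-1}\Pi\ta_n ,
\]
the inverse being taken on $H$. Note that $\bone^\top\alpha_n^*=\tr_n$. The next theorem is our main result.

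\begin{Thm}\label{LAQ}
Assume {\rm(U)} and $J=J_0$. Put $\theta_n^*:=n(\tr_n-1)$, $w_n^*:=\sqrt n\,\Pi(\alpha_n^*-\alpha)$ and $\cJ_n:=(\sigma n)^{-2}\sum_{k\leq n}X_k$. Then, under $P^n_{0,0}$, for all $\theta\in\RR$ and $w\in H$,
\begin{equation}\label{exp}
\log\frac{\dd P^n_{\theta,w}}{\dd P^n_{0,0}}
=\cJ_n\Big(\theta\theta_n^*-\frac{\theta^2}2\Big)+w^\top Iw_n^*-\frac12w^\top Iw+\op(1),
\end{equation}
and
\[
(\theta_n^*,\cJ_n,w_n^*)\distr\big(\cM_1/\oX,\ \oX/\sigma^2,\ I^{-1/2}\bcN\big).
\]
The sequences $(P^n_{\theta,w})$ and $(P^n_{0,0})$ are mutually contiguous. The experiments converge to the one in which we observe the solution of
\begin{equation}\label{SDE3}
\dd\cX_t=m^{-1}\big((\mu+\theta\cX_t)\,\dd t+\sigma\sqrt{\cX_t}\,\dd\cW_t\big),\qquad \cX_0=0,\quad t\in[0,1],
\end{equation}
and an independent normal vector with mean $w$ and covariance $I^{-1}$. Under $P^n_{\theta,w}$ this pair is the limit in distribution of $\big((n^{-1}X_\nt)_{t\leq1},w_n^*\big)$.
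\end{Thm}

\begin{Rem}
The pair $(\theta_n^*,w_n^*)$ maximizes the quadratic expression in \eqref{exp}. By the convolution theorem \cite[Chapters 8 and 9]{vdV}, no regular estimator of $\alpha$ has asymptotic covariance smaller than $I^{-1}$, even if $G$ and $\varrho=1$ are known. The estimator $\alpha_n^*$ is regular and attains this bound without either piece of knowledge.

The second term of $I$ in \eqref{KI} is the information carried by the conditional variance. It vanishes only if all the nonzero coefficients are equal. For $p=2$ the asymptotic variances of $\ta_{n,1}$ and $\alpha^*_{n,1}$ are
\[
1-\alpha_2^2\qquad\text{and}\qquad
\bigg(\frac1{1-\alpha_2^2}+\frac{(\alpha_1-\alpha_2)^2}{2\alpha_1^2\alpha_2^2}\bigg)^{-1}.
\]
Their ratio is about $40$ at $\alpha=(0.9,0.1)$ and tends to infinity as $\alpha_2\to0$.
\proofend
\end{Rem}

For the innovation mean, suppose that $G$ has two atoms $j_0<j_1$. For small $|t|$, let $G_t$ be obtained from $G$ by moving the mass $t/(j_1-j_0)$ from $j_0$ to $j_1$. Its mean is $\mu+t$. Let $P^n_{[t]}$ be the law of the sample under $(\alpha,G_{t/r_n})$.

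\begin{Thm}\label{MU}
Assume {\rm(U)}, $J=J_0$ and that $G$ is nondegenerate. For every $t>0$ and every sequence of estimators $\mu_n'$,
\[
\liminf_{n\to\infty}\max_{s\in\{0,t\}}P^n_{[s]}\big(r_n|\mu_n'-\mu-s/r_n|\geq t/2\big)>0 .
\]
Thus the rate $r_n$ is optimal for every $\nu$. If $\nu>1$, then the family $(P^n_{[t]})$ is locally asymptotically normal with information $1/(\sigma^2\kappa(\nu-1))$, and $\tmu_n$ is efficient in it.
\end{Thm}

For $\nu\leq1$ we claim optimality of the rate only.

As in \cite{BIP2,KP}, the proofs split the state into a critical and a stable part. We divide the stable part by the square root of the current population size. The pathwise inequality \eqref{contr} then controls it at every population level and in every dimension, and it replaces the estimates of high moments. Small populations, which carry the information about $\mu$, are handled by a uniform estimate of the Laplace transform. The likelihood is handled by an exact representation of the score.

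\section{Application to unit root testing}\label{S4}

We test $\varrho=1$ against $\varrho<1$ at level $a\in(0,1)$. For $\gamma>0$ put $T_\gamma(f):=f(1)+\frac\gamma2\int_0^1f(t)\,\dd t$. Let $\cZ^{\nu,c}$ solve
\[
\dd\cZ_t=(\nu+c\cZ_t)\,\dd t+\sqrt{2\cZ_t}\,\dd\cW_t,\qquad\cZ_0=0 .
\]
The solution of \eqref{SDE3} is $\kappa\cZ^{\nu,\theta/m}$. By \cite[Chapter XI, Theorem 1.7]{RY},
\begin{equation}\label{LT}
\EE\ee^{-\lambda T_\gamma(\cZ^{\nu,0})}
=\Big(\cosh\sqrt{\gamma\lambda/2}+\sqrt{2\lambda/\gamma}\,\sinh\sqrt{\gamma\lambda/2}\Big)^{-\nu},\qquad\lambda\geq0.
\end{equation}
Let $t_\gamma(\nu)$ be the $a$-quantile of this law. The test $\phi_{n,\gamma}$ rejects if $\widetilde m_n$, $\ts_n^2$ and $\tmu_n$ are positive and
\[
\frac{X_n}n+\frac{\gamma}{2n^2}\sum_{k=1}^nX_k\leq\widetilde\kappa_n\,t_\gamma(\widetilde\nu_n).
\]
Any set $J\supset J_0$ may be used in the estimates, so an upper bound for the order is enough. Subset models, such as the one with lags 1 and 12 in \cite{BIP}, are also covered. The local alternatives below are those of \eqref{loc}, formed with the lags in $J_0$.

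\begin{Thm}\label{TEST}
{\rm(i)} Under {\rm(U)} the rejection probability of $\phi_{n,\gamma}$ tends to $a$. If $0<\varrho<1$, $\mu>0$ and $\EE\vare_1^2<\infty$, it tends to $1$.

\noindent{\rm(ii)} Assume {\rm(U)}. Under $P^n_{\theta,w}$ the rejection probability tends to $\PP\big(T_\gamma(\cZ^{\nu,\theta/m})\leq t_\gamma(\nu)\big)$.

\noindent{\rm(iii)} Assume {\rm(U)} and fix $w$. If tests $\phi_n$ satisfy $\limsup_n\int\phi_n\,\dd P^n_{0,w}\leq a$, then for every $\gamma>0$
\[
\limsup_{n\to\infty}\int\phi_n\,\dd P^n_{-m\gamma,w}\leq\PP\big(T_\gamma(\cZ^{\nu,-\gamma})\leq t_\gamma(\nu)\big).
\]
The test $\phi_{n,\gamma}$ attains this bound, simultaneously for all $\alpha$, $G$ and $w$.
\end{Thm}

\begin{Rem}
The bound applies even to tests which know $G$ and $\alpha$. The idea of choosing a test that touches the envelope at a prescribed point comes from \cite{ERS}. For $\nu\geq1$ the critical value is estimated only at a logarithmic rate, and we make no claim about small samples.
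\proofend
\end{Rem}

\section{Proof of Theorem \ref{CLS}}\label{S5}

Call a sequence UI$_2$ if its squared norms are uniformly integrable. Call an adapted sequence $(\zeta_k)$ CUI if $\EE(|\zeta_k|^2\ind\{|\zeta_k|>R\}\mid\cF_{k-1})\leq\delta(R)$ for all $k$, with a nonrandom $\delta(R)$ tending to $0$ as $R\to\infty$. We use three elementary facts.
\begin{itemize}
\item The product of a CUI sequence and a predictable UI$_2$ sequence is UI$_2$. Indeed, if the product exceeds $R^2$, then one factor exceeds $R$.
\item The maximum of the first $n$ terms of a UI$_2$ sequence is $\op(\sqrt n)$.
\item Averages of uniformly integrable martingale differences tend to $0$ in $L^1$.
\end{itemize}

Assume (C). Choose $r\in(0,1)$ and a norm with $\|By\|\leq r\|y\|$ for all $y$. Put
\[
U_k:=v^\top Z_k,\quad Y_k:=QZ_k,\quad s_k:=(1+U_k+\|Y_k\|)^{1/2},\quad
y_k:=\frac{Y_k}{s_k},\quad\zeta_k:=\frac{\bM_k}{s_{k-1}}.
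\]
Then $Z_k=U_ku+Y_k$ and
\begin{equation}\label{rec}
U_k=U_{k-1}+v^\top(\bM_k+b),\qquad Y_k=BY_{k-1}+Q(\bM_k+b).
\end{equation}
Given a continuous function $f$, an $f$-array is an array of $\cF_{k-1}$-measurable variables $f_{n,k}$ with $\max_{k\leq n}|f_{n,k}-f(U_{k-1}/n)|\stoch0$.

\begin{Pro}\label{core}
Under {\rm(C)} the following hold.
\begin{itemize}
\item[\rm(i)] $(\zeta_k)$ is CUI and $(y_k)$ is UI$_2$.
\item[\rm(ii)] In probability, $\max_{k\leq n}|Y_k|/n\to0$, $U_k\to\infty$, $s_k^2/U_k\to1$ and $\EE(\zeta_k\zeta_k^\top\mid\cF_{k-1})\to V$.
\item[\rm(iii)] For every $f$-array,
\[
\frac1n\sum_{k\leq n}f_{n,k}y_{k-1}\stoch0,\qquad
\frac1n\sum_{k\leq n}f_{n,k}(y_{k-1}y_{k-1}^\top-\bS)\stoch0 .
\]
\item[\rm(iv)] As processes in $t$,
\[
\Big(\frac{U_\nt}n,\ \frac1{\sqrt n}\sum_{k\leq nt}\zeta_k,\ \frac1{\sqrt n}\sum_{k\leq nt}\zeta_ky_{k-1}^\top\Big)\distr(\cX,\bcW,\cB).
\]
Jointly with this, for finitely many $f$-arrays, $n^{-1/2}\sum_{k\leq n}f_{n,k}(\zeta_k,\zeta_ky_{k-1}^\top)$ converges to $\int_0^1f(\cX_t)\,\dd(\bcW_t,\cB_t)$.
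\end{itemize}
\end{Pro}

The convergence of $U_\nt/n$ is known for primitive processes \cite{DP,IP2}. We include its short proof because (C) is more general.

\medskip
\proofstart (i) If $S_N$ is a sum of $N$ centered i.i.d.\ vectors with finite variance, then $(S_N/\sqrt N)$ is UI$_2$, by the central limit theorem and the convergence of second moments. Given $\cF_{k-1}$, the vector $\bM_k$ consists of $p$ such sums, each with at most $Cs_{k-1}^2$ terms, and of $\boldsymbol\vare_k-b$. Hence $(\zeta_k)$ is CUI.

Let $D_k:=\|Q(\bM_k+b)\|+|v^\top\bM_k|$. By \eqref{rec}, $\|Y_k\|\leq r\|Y_{k-1}\|+D_k$ and $U_k+D_k\geq U_{k-1}$. Since $t\mapsto t/\sqrt{1+U_k+t}$ is increasing,
\begin{equation}\label{contr}
\|y_k\|\leq\frac{r\|Y_{k-1}\|+D_k}{(1+U_k+D_k+r\|Y_{k-1}\|)^{1/2}}
\leq\frac{r\|Y_{k-1}\|+D_k}{\sqrt r\,s_{k-1}}
\leq\sqrt r\,\|y_{k-1}\|+C(1+|\zeta_k|).
\end{equation}
Iteration gives $\|y_k\|^2\leq C\sum_{l<k}r^{l/2}(1+|\zeta_{k-l}|^2)$. So $(y_k)$ is UI$_2$.

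(ii) The powers of $A$ are bounded, so $\EE s_k^2=O(k)$. By the Cauchy--Schwarz inequality, $\EE|Y_k|=O(\sqrt k)$. Since $(U_k)$ is a nonnegative submartingale, $\max_{k\leq n}U_k=\Op(n)$. From $s_k^2\leq2(1+U_k)+\|y_k\|^2$ and (i) we get $\max_{k\leq n}s_k^2=\Op(n)$ and $\max_{k\leq n}|Y_k|=\op(n)$. Moreover,
\begin{equation}\label{cv}
\EE(\bM_k\bM_k^\top\mid\cF_{k-1})=U_{k-1}V+O(1+|Y_{k-1}|).
\end{equation}
We apply Theorem \ref{quoted}(a) to the differences $v^\top\bM_k/n$ with $g(t,x)^2=v^\top Vv\,(x+tv^\top b)^+$. The variance condition follows from \eqref{cv}. On the event $\{\max_{k\leq nT}s_k^2\leq n^{3/2}\}$, the Lindeberg sum at level $\epsilon$ is at most $C\delta(\epsilon n^{1/4}/|v|)\,n^{-2}\sum_{k\leq nT}s_{k-1}^2$, which tends to $0$ in probability. Hence $U_\nt/n$ converges to $\cX$. The variable $\cX_1$ is gamma distributed or a positive constant. The remaining claims follow from this, $|Y_k|=\Op(\sqrt k)$ and \eqref{cv}.

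(iii) By (ii) and \eqref{rec}, $s_{k-1}/s_k\stoch1$. Therefore $y_k-By_{k-1}-Q\zeta_k\to0$ in probability and, by (i), in $L^2$. For fixed $L$ it follows that
\[
\limsup_{k\to\infty}\EE\Big|y_k-\sum_{l<L}B^lQ\zeta_{k-l}\Big|^2\leq Cr^{2L}.
\]
By the law of large numbers for martingale differences and (ii), we have $n^{-1}\sum_{k\leq nt}\zeta_{k-l}\to0$ and $n^{-1}\sum_{k\leq nt}\zeta_{k-l}\zeta_{k-l'}^\top\to tV\ind\{l=l'\}$ in $L^1$. Letting $L\to\infty$, we obtain $n^{-1}\sum_{k\leq nt}y_k\to0$ and $n^{-1}\sum_{k\leq nt}y_ky_k^\top\to t\bS$ in $L^1$.

This proves (iii) if $f_{n,k}$ is frozen on each interval of a fixed partition of $[0,1]$. The error of freezing is at most the largest oscillation of $f_{n,k}$ on an interval, multiplied by $Cn^{-1}\sum_{k\leq n}(1+|y_{k-1}|^2)=\Op(1)$. Since $\cX$ is continuous, this error is negligible as the mesh tends to zero.

(iv) The martingale differences $(\zeta_k,\zeta_ky_{k-1}^\top)$ are UI$_2$, which gives the Lindeberg condition. Their conditional covariances are products of entries of $\EE(\zeta_k\zeta_k^\top\mid\cF_{k-1})$ with $1$, with an entry of $y_{k-1}$, or with an entry of $y_{k-1}y_{k-1}^\top$. The first factor is bounded and tends to $V$ in probability. By the proof of (iii) and Theorem \ref{quoted}(b), the last two coordinates converge to $(\bcW,\cB)$.

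The triple is thus tight, with continuous limit points. Since the martingales are bounded in $L^2$, their limits are martingales in the filtration of the limiting triple. By L\'evy's theorem they are Wiener processes in that filtration. Now
\[
\frac{U_\nt}n=\frac{\nt}n\,v^\top b+\sum_{k\leq nt}\frac{s_{k-1}}{\sqrt n}\,\frac{v^\top\zeta_k}{\sqrt n},
\]
and $s_{k-1}/\sqrt n$ is an $f$-array for $f(x)=\sqrt x$. By Theorem \ref{quoted}(c), every limit point satisfies \eqref{SDE2}. Pathwise uniqueness identifies it. The last claim is another application of Theorem \ref{quoted}(c).
\proofend

For an INAR($p$) process put
\[
e_k:=\sqrt{\omega_k}\,M_k,\qquad\eta_k:=\sqrt{\omega_k}\,\Pi x_k,\qquad
\chi_k:=N_k^2/c_k-1,
\]
with $\chi_k:=0$ if $c_k=0$. Let
\[
\Delta_n:=\frac1{\sigma^2\sqrt n}\sum_{k\leq n}e_k\eta_k,\qquad\Xi_n:=\frac1{\sqrt n}\sum_{k\leq n}\chi_k .
\]

\begin{Cor}\label{cor}
Under {\rm(U)}, $(e_k)$ and $(\chi_k)$ are CUI martingale differences and $(\eta_k)$ is UI$_2$. The conditional covariance matrix of $(e_k,\chi_k)$ tends to $\operatorname{diag}(\sigma^2,2)$ in probability. Parts {\rm(iii)} and {\rm(iv)} of Proposition \ref{core} hold with $(\zeta_k,y_{k-1},V,\bS)$ replaced by $(e_k,\eta_k,\sigma^2,\sigma^2K)$. Moreover,
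\[
\big((n^{-1}X_\nt)_{t\leq1},\Delta_n,\Xi_n\big)\distr\big(\cX,K^{1/2}\bcN,\sqrt2\,\cN\big).
\]
\end{Cor}

\proofstart Given $\cF_{k-1}$, the variable $N_k$ is a sum of at most $q\ox_k$ independent centered Bernoulli variables whose variances are bounded away from zero. This gives the CUI property and bounds all conditional moments of $\chi_k$.

We have $X_{k-j}=U_{k-1}+Y_{k-1,j}$. Hence $|\Pi x_k|\leq C\min(\ox_k,|Y_{k-1}|)$ and $s_{k-1}^2\leq C(\omega_k^{-1}+|Y_{k-1}|)$. Consequently
\[
|\eta_k|^2s_{k-1}^2\leq C|\Pi x_k|^2+C\omega_k\ox_k|Y_{k-1}|^2\leq C|Y_{k-1}|^2,
\]
so $|\eta_k|\leq C|y_{k-1}|$. By Proposition \ref{core}(ii), $\omega_ks_{k-1}^2\stoch1$. Let $\eta_k'$ be the image under $\Pi$ of the restriction of $y_{k-1}$ to $J$. Then $\eta_k-\eta_k'$, $e_k-\zeta_{k,1}$ and $e_k\eta_k-\zeta_{k,1}\eta_k'$ tend to $0$ in probability, and hence in $L^2$. With \eqref{Pars} and Doob's inequality, this transfers (iii) and (iv).

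Finally, $c_k\to\infty$ and $\omega_kc_k\to\sigma^2$ in probability. The third and fourth conditional moments of $N_k/\sqrt{c_k}$ therefore tend to $0$ and $3$, which gives the covariance matrix. So $\chi_k$ can be added as a further coordinate in the proof of (iv), where it produces an independent Wiener process.
\proofend

\noindent\textbf{Proof of Theorem \ref{CLS}.} For (b), put $F_k:=(U_{k-1}/n,\,1,\,Y_{k-1}/\sqrt n)$, a column vector in $\RR^2\times v^\perp$. The normal equations are
\[
\Big[n(\widehat A_n-A)u,\ \ \widehat b_n-b,\ \ \sqrt n(\widehat A_n-A)\big|_{v^\perp}\Big]\,
\frac1n\sum_{k\leq n}F_kF_k^\top=\frac1n\sum_{k\leq n}\bM_kF_k^\top .
\]
Write $Y_{k-1}=s_{k-1}y_{k-1}$ and $\bM_k=s_{k-1}\zeta_k$. By Proposition \ref{core}, the two averages converge jointly to
\[
\begin{bmatrix}\int_0^1\cX_t^2\,\dd t&\oX&0\\ \oX&1&0\\0&0&\oX\,\bS\end{bmatrix}
\qquad\text{and}\qquad
\Big[\int_0^1\cX_t\,\dd\bcM_t,\ \ \bcM_1,\ \ \int_0^1\cX_t\,\dd\cB_t\Big].
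\]
The first matrix is almost surely invertible on $\RR^2\times v^\perp$, because $\cX$ is not constant and $\bS$ has rank $p-1$. Solving the equations and using $\mathrm{Id}=uv^\top+Q$ gives the first three limits.

In particular $\widehat A_n\stoch A$. With probability tending to one, $\varrho(\widehat A_n)$ is thus a simple eigenvalue with a left eigenvector $\widehat v_n$ such that $\widehat v_n^\top u=1$, and $\widehat v_n\stoch v$. The identity $\varrho(\widehat A_n)-1=\widehat v_n^\top(\widehat A_n-A)u$ gives the fourth limit.

For (a), note that
\begin{equation}\label{split}
\beta^\top x_k=(\bone^\top\beta)\,\ox_k+(\Pi\beta)^\top\Pi x_k,\qquad\beta\in\RR^J .
\end{equation}
Take $F_k:=(\ox_k/n,\,1,\,\Pi x_k/\sqrt n)$ and write $\Pi x_k=\omega_k^{-1/2}\eta_k$ and $M_k=\omega_k^{-1/2}e_k$. By Corollary \ref{cor} the same computation applies. The last diagonal block is now $\sigma^2\oX K$. Given $\cX$, the last entry of the right-hand side is centered normal with covariance $\sigma^4K\int_0^1\cX_t^2\,\dd t$.
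\proofend

\section{Proof of Theorem \ref{WCLS}}\label{S6}

From now on (U) holds, so that $U_k-U_{k-1}=(M_k+\mu)/m$. Put
\begin{equation}\label{hg}
h_k:=\frac1{1+U_{k-1}},\qquad g_k:=h_k^{3/2}+h_k^2\sum_{i\in J_0}|X_{k-i}-U_{k-1}| .
\end{equation}
Since $v_i>0$ for $i\in J_0$, we have $X_{k-i}\leq CU_{k-1}$ for these $i$. Hence $(\sqrt{h_k}M_k)$ is CUI, and
\begin{equation}\label{hvar}
h_k^2c_k=\sigma^2h_k+O(g_k),\qquad h_k^2\,\EE(M_k^2\mid\cF_{k-1})=\sigma^2h_k+O(g_k).
\end{equation}
If $\nu\leq1$, then $\mu<1/2$, so $G$ is nondegenerate and has an atom at $0$. For $\nu<1$, let $T$ be the first return time of $(Z_k)$ to $0$. With $\pi_0$ from Lemma \ref{Lap}, put
\begin{equation}\label{a12}
a_0:=\pi_0\Gamma(1-\nu),\qquad a_1:=a_0\EE\sum_{k=1}^T\omega_k,\qquad a_2:=a_0\EE\sum_{k=1}^T\omega_k^2M_k^2 .
\end{equation}

\begin{Pro}\label{inter}
The pair $\big(r_n^{-2}\sum_{k\leq n}\omega_k,\ r_n^{-1}\sum_{k\leq n}\omega_kM_k\big)$ converges in distribution to
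\[
(\lambda_0,\sigma\sqrt{\lambda_0}\,\cN),\qquad (m^2\tau/\sigma^2,\,mW_\tau),\qquad(a_1\cL,\sqrt{a_2\cL}\,\cN)
\]
for $\nu>1$, $\nu=1$ and $\nu<1$, respectively, where $\lambda_0:=1/(\kappa(\nu-1))$.
\end{Pro}

\proofstart We have $\EE(M_k^2\mid\cF_{k-1})\leq C/\max(\omega_k,h_k)$, and so $\EE((\omega_k-h_k)^2M_k^2)\leq C\EE|\omega_k-h_k|$. For $\nu\geq1$, Corollary \ref{wts} therefore allows us to replace $\omega_k$ by $h_k$ in both sums. Put $S_j:=m^{-1}\sum_{k\leq j}h_kM_k$. By \eqref{hvar} and Corollary \ref{wts}, for $\nu\geq1$ its predictable variation satisfies
\begin{equation}\label{br}
\langle S\rangle_n=\frac{\sigma^2}{m^2}\sum_{k\leq n}h_k+\op(r_n^2).
\end{equation}
By the CUI property and $h_k\leq1$, for every $\epsilon>0$,
\begin{equation}\label{Lind}
\sum_{k\leq n}\EE\big(h_k^2M_k^2\,\ind\{h_k|M_k|>\epsilon r_n\}\big)=o(1)\sum_{k\leq n}\EE h_k=o(r_n^2).
\end{equation}

\smallskip\noindent\textsf{The case $\nu>1$.} The process $\cX$ is positive on $(0,\infty)$, and $(\ee^{-s}\cX_{\ee^s})_{s\in\RR}$ is a stationary ergodic Cox--Ingersoll--Ross process. Hence $(\log L)^{-1}\int_1^L\dd t/\cX_t\to\EE(1/\cX_1)=\lambda_0$ in $L^1$ as $L\to\infty$. For a fixed integer $L\geq2$, the sums $\sum_{N<k\leq LN}h_k$ converge in distribution to $\int_1^L\dd t/\cX_t$ as $N\to\infty$. They are uniformly integrable by Corollary \ref{wts}(iv). Splitting $(1,n]$ into the blocks $(L^j,L^{j+1}]$, we obtain
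\[
\limsup_{n\to\infty}\EE\Big|\frac1{\log n}\sum_{k\leq n}h_k-\lambda_0\Big|
\leq\EE\Big|\frac1{\log L}\int_1^L\frac{\dd t}{\cX_t}-\lambda_0\Big| .
\]
So the left-hand side is zero. The claim follows from \eqref{br}, \eqref{Lind} and the martingale central limit theorem.

\smallskip\noindent\textsf{The case $\nu=1$.} We show that $L_k:=\log(1+U_k)$ is close to the reflection of $S$ at its minimum. Let $f(x):=\log(1+x)-x$, $d:=h_kN_k/m$ and $d':=h_k\vare_k/m$. Then
\[
L_k-L_{k-1}=S_k-S_{k-1}+\gamma_k,\qquad\gamma_k:=h_k\mu/m+f(d+d').
\]
Given $\cF_{k-1}$, the variables $d$ and $d'$ are independent, and the $j$th absolute moment of $d$ is $O(h_k^{j/2})$. On $\{d\geq-1/2\}$,
\[
|f(d+d')|\leq C(d^2+d'),\qquad|f(d+d')+d^2/2|\leq C(|d|^3+|d|d'+d'^2).
\]
The event $\{d<-1/2\}$ has conditional probability $O(h_k^3)$. Since $U_k\geq\vare_k/m$, we have $1+d\geq h_k$, so on this event $|f(d+d')|\leq\log(1/h_k)+1+2d'$. Using \eqref{hvar} and $\mu/m=\sigma^2/(2m^2)$, we get
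\begin{equation}\label{gam}
\EE(\gamma_k\mid\cF_{k-1})=\frac{h_k\mu}m-\frac{h_k^2c_k}{2m^2}+O(h_k^{3/2})=O(g_k),\qquad
\EE(\gamma_k^2\mid\cF_{k-1})\leq Ch_k^2\leq Cg_k .
\end{equation}
Put $R:=\log n$, $i_k:=\ind\{h_k<1/R\}$ and $F_j:=\sum_{k\leq j}i_k(L_k-L_{k-1})$. Then $F_j-S_j$ is the sum of three terms, which we bound for $j\leq n$ by \eqref{gam} and Corollary \ref{wts}.
\begin{itemize}
\item The sum of the $i_k\EE(\gamma_k\mid\cF_{k-1})$ has expected total variation $O(R^{-1/2}\log n)$.
\item The sum of the $i_k(\gamma_k-\EE(\gamma_k\mid\cF_{k-1}))$ is a martingale with variance $O(\log n)$.
\item The sum of the $(i_k-1)h_kM_k/m$ is a martingale with variance at most $C\sqrt R\sum_{k\leq n}\EE h_k^{3/2}=O(\sqrt R\log n)$.
\end{itemize}
Thus $\max_{j\leq n}|F_j-S_j|=\op(\log n)$. By \eqref{Lind} and \eqref{gam}, also $D:=\max_{k\leq n}|L_k-L_{k-1}|=\op(\log n)$.

Let $L_j':=(L_j-\log R)^+$ and $\Theta_j:=L_j'-F_j$. By convexity, $\Theta$ is nondecreasing with $\Theta_0=0$. It increases at time $j$ only if $L$ crosses the level $\log R$, and then $L_j'\leq D$. Since $L'\geq0$, we have $\Theta_j\geq-\min_{i\leq j}F_i$. Looking at the last time of increase, we have $\Theta_j\leq D-\min_{i\leq j}F_i$. Therefore
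\begin{equation}\label{refl}
\max_{j\leq n}\Big|L_j-\big(S_j-\min_{i\leq j}S_i\big)\Big|=\op(\log n).
\end{equation}

Continue $S$ after time $n$ by independent fair signs. Put $W^n_t:=S_{k_n(t)}/\log n$, where $k_n(t):=\max\{k:\langle S\rangle_k\leq t\log^2n\}$ is a stopping time. The increments of $\langle S\rangle$ are positive and bounded. So \eqref{Lind} and Theorem \ref{quoted}(b) give $W^n\distr W$.

Let $\tau_n:=\langle S\rangle_n/\log^2n$. Since $\max_{j\leq n}U_j/n$ has a positive limit in distribution, $\max_{j\leq n}L_j/\log n\stoch1$. By \eqref{refl}, the maximum of the reflection of $W^n$ over $[0,\tau_n]$ tends to $1$ in probability. Hence, with probability tending to one, $\tau_n$ lies between its passage times of the levels $1-\epsilon$ and $1+\epsilon$. The passage times of reflected Brownian motion are almost surely continuous at each fixed level. It follows that $(W^n,\tau_n)\distr(W,\tau)$. As $S_n/\log n=W^n_{\tau_n}$, the claim follows from \eqref{br}.

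\smallskip\noindent\textsf{The case $\nu<1$.} We use regeneration, as in \cite{HL} and \cite{Lu}. By Lemma \ref{Lap}, $T<\infty$ almost surely and
\[
\frac1{1-\EE\ee^{-\lambda T}}=\sum_{n\geq0}\ee^{-\lambda n}\PP(Z_n=0)\sim a_0\lambda^{\nu-1}\qquad\text{as }\lambda\downarrow0 .
\]
Decomposing at the last visit to $0$ gives $\EE\omega_{n+1}=\sum_{j=0}^n\PP(Z_{n-j}=0)\,\EE(\omega_{j+1}\ind\{T>j\})$. Multiply by $n^\nu$ and use Fatou's lemma and Corollary \ref{wts}(i). This gives $a_1<\infty$, and hence $a_2<\infty$. Both constants are positive, as the terms with $k=1$ show.

The cycles between visits to $0$ are i.i.d. Consider the first $\lfloor a_0r_n^2t\rfloor$ of them. Their total length divided by $n$ converges, as a process in $t$, to the subordinator with exponent $\lambda^{1-\nu}$. The sum of the $\omega_k$ over them, divided by $r_n^2$, tends to $a_1t$. The sum of the $\omega_kM_k$ over one cycle has mean zero and variance $a_2/a_0$, so the total divided by $r_n$ converges to a Wiener process with variance $a_2$.

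Every joint limit is a L\'evy process. Its Wiener and pure jump coordinates are independent by the L\'evy--It\^o decomposition. Jointly with these limits, the number of cycles completed by time $n$, divided by $a_0r_n^2$, tends to $\cL$. It remains to discard the unfinished cycle. Within a cycle, the sum of the $\omega_k$ is integrable and the largest partial sum of the $\omega_kM_k$ is square integrable. Their maxima over $O(r_n^2)$ cycles are thus $\op(r_n^2)$ and $\op(r_n)$.
\proofend

\noindent\textbf{Proof of Theorem \ref{WCLS}.} Define the column vectors
\[
F_{n,k}:=\Big(\frac{\sqrt{\omega_k}\,\ox_k}n,\ \frac{\eta_k}{\sqrt n},\ \frac{\sqrt{\omega_k}}{r_n}\Big),\qquad
E_n:=\big(n(\tr_n-1),\ \sqrt n\,\Pi(\ta_n-\alpha),\ r_n(\tmu_n-\mu)\big).
\]
By \eqref{split}, the normal equations are $\big(\sum_kF_{n,k}F_{n,k}^\top\big)E_n=\sum_ke_kF_{n,k}$. Note that $\omega_k\ox_k=1-\omega_k/q$. The diagonal blocks of the matrix converge to $\oX$, to $\sigma^2K$ and to the positive limit in Proposition \ref{inter}. The block $(1,2)$ tends to $0$ by Corollary \ref{cor}, and the entry $(1,3)$ is at most $1/r_n$.

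For the block $(2,3)$, split the sum according to whether $\ox_k\geq\epsilon n$. By the Cauchy--Schwarz inequality, its norm is at most
\[
\frac1{r_n\sqrt\epsilon}\Big(\frac1n\sum_{k\leq n}|\eta_k|^2\Big)^{1/2}
+\Big(\frac1{r_n^2}\sum_{k\leq n}\omega_k\Big)^{1/2}\Big(\frac1n\sum_{k\leq n}|\eta_k|^2\ind\{\ox_k<\epsilon n\}\Big)^{1/2}.
\]
The first term tends to $0$ in probability. The second is small for small $\epsilon$, because $(\eta_k)$ is UI$_2$ and $\limsup_nn^{-1}\sum_k\PP(\ox_k<\epsilon n)\leq\int_0^1\PP(\cX_t\leq\epsilon)\,\dd t$.

The matrix is thus asymptotically block diagonal, and the right-hand side is tight. We conclude that
\begin{gather}
n(\tr_n-1)=\frac{n^{-1}\sum_kM_k}{n^{-2}\sum_kX_k}+\op(1),\qquad
\sqrt n\,\Pi(\ta_n-\alpha)=K^{-1}\Delta_n+\op(1),\label{lin}\\
r_n(\tmu_n-\mu)=r_n\frac{\sum_k\omega_kM_k}{\sum_k\omega_k}+\op(1).\label{linmu}
\end{gather}
Since $n^{-1}\sum_{k\leq n}M_k=mU_n/n-\mu$, Corollary \ref{cor} and Proposition \ref{inter} finish the proof.
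\proofend

\section{Proofs of Theorems \ref{LAQ}, \ref{MU} and \ref{TEST}}\label{S7}

\noindent\textbf{Proof of Theorem \ref{LAQ}.}
\textsf{Step 1: the likelihood.} Put $w_n:=w+\theta\bone/(q\sqrt n)$, so that \eqref{loc} equals $\alpha+w_n/\sqrt n$. Let $(1+\delta_{n,k})^2$ be the ratio of the conditional probabilities of the observed $X_k$ given $x_k$ under the two parameters. For large $n$ the two transition laws have the same support. Hence
\begin{equation}\label{hell}
2\EE(\delta_{n,k}\mid\cF_{k-1})=-\EE(\delta_{n,k}^2\mid\cF_{k-1}).
\end{equation}
Put
\[
b_{n,k}:=\sqrt{\omega_k}\,w_n^\top x_k=w^\top\eta_k+\theta\sqrt{\omega_k/n}\;\ox_k,\qquad
\ell_{n,k}:=\sigma^{-2}\big(b_{n,k}e_k-\alpha^\top w\,\chi_k\big).
\]
Since $X_k\leq mU_k$ and $\EE U_k^2=O(k^2)$, the array $(b_{n,k})_{k\leq n}$ is UI$_2$. So is $(\ell_{n,k})_{k\leq n}$. By Lemma \ref{trans}(i),
\[
\EE\big((2\sqrt n\,\delta_{n,k}-\ell_{n,k})^2\bigm|\cF_{k-1}\big)\leq C(1+b_{n,k}^2).
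\]
Let $k=k_n\to\infty$ with $k_n\leq n$. Then $\ox_k\to\infty$ and $x_k/\ox_k\to\bone$ in probability, and $b_{n,k}$ is tight. By Lemma \ref{trans}(ii) the left-hand side tends to $0$ in probability, and hence in $L^1$. Therefore
\begin{equation}\label{dqm}
\sum_{k\leq n}\EE\big(2\delta_{n,k}-n^{-1/2}\ell_{n,k}\big)^2\to0 .
\end{equation}
By Corollary \ref{cor},
\[
\frac1n\sum_{k\leq n}\EE(\ell_{n,k}^2\mid\cF_{k-1})
=\frac1{\sigma^2n}\sum_{k\leq n}b_{n,k}^2+\frac{2(\alpha^\top w)^2}{\sigma^4}+\op(1)
=\theta^2\cJ_n+w^\top Iw+\op(1).
\]
By uniform integrability, $n^{-1}\sum_k\ell_{n,k}^2$ has the same expansion. By \eqref{dqm}, so have $4\sum_k\delta_{n,k}^2$ and $4\sum_k\EE(\delta_{n,k}^2\mid\cF_{k-1})$. Also by \eqref{dqm}, $\max_k|\delta_{n,k}|\stoch0$ and
\[
2\sum_k\big(\delta_{n,k}-\EE(\delta_{n,k}\mid\cF_{k-1})\big)=n^{-1/2}\sum_k\ell_{n,k}+\op(1).
\]
The log-likelihood ratio is $2\sum_k\log(1+\delta_{n,k})=2\sum_k\delta_{n,k}-\sum_k\delta_{n,k}^2+\op(1)$. Using \eqref{hell} and $n^{-1}\sum_k\omega_kM_k\stoch0$, we find that it equals
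\begin{equation}\label{exp2}
\frac{\theta}{\sigma^2n}\sum_{k\leq n}M_k+w^\top\big(\Delta_n-\sigma^{-2}\Xi_n\Pi\alpha\big)-\frac12\big(\theta^2\cJ_n+w^\top Iw\big)+\op(1).
\end{equation}
By \eqref{lin}, the first term is $\theta\cJ_n\theta_n^*+\op(1)$.

\smallskip\noindent\textsf{Step 2: the corrected estimator.} Let $\sum'$ denote summation over those $k\leq n$ for which $\ox_k\geq n^{2/3}$. We have $\sqrt{\omega_k}\,\widetilde M_k=e_k-E_n^\top F_{n,k}$. Here $E_n$ and $\sum_k|F_{n,k}|^2$ are $\Op(1)$. The martingale $\sum'e_kF_{n,k}$ has bounded variance, by Corollaries \ref{cor} and \ref{wts}(i). Thus $\sum'\omega_k\widetilde M_k^2=\sum'\omega_kM_k^2+\Op(1)$.

In these sums $\omega_k\leq n^{-2/3}$. So $\sum'\omega_k(\vare_k-\mu)^2$ has mean $O(n^{1/3})$, and the martingale $\sum'\omega_kN_k(\vare_k-\mu)$ has variance $O(n^{1/3})$. It follows that
\[
nR_n={\sum}'\omega_kc_k\chi_k+\sum_{j\in J}\big(\alpha_j(1-\alpha_j)-\ta_{n,j}(1-\ta_{n,j})\big){\sum}'\omega_kX_{k-j}+\op(\sqrt n).
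\]
The variables $\omega_kX_{k-j}\ind\{\ox_k\geq n^{2/3}\}$ are bounded. They tend to $1$ in probability, uniformly in $\epsilon n\leq k\leq n$. Since $\tr_n-1=\Op(1/n)$, we obtain from \eqref{lin}
\[
\sqrt n\,R_n=\sigma^2\Xi_n+2(\Pi\alpha)^\top K^{-1}\Delta_n+\op(1).
\]
By Corollary \ref{cor}, $\widetilde I_n\stoch I$. Since $I-2\sigma^{-4}\Pi\alpha(\Pi\alpha)^\top=K$,
\[
Iw_n^*=IK^{-1}\Delta_n-\sigma^{-4}\sqrt n\,R_n\Pi\alpha+\op(1)=\Delta_n-\sigma^{-2}\Xi_n\Pi\alpha+\op(1).
\]
With \eqref{exp2}, this proves \eqref{exp}. By Corollary \ref{cor}, $Iw_n^*$ is asymptotically normal with covariance $I$ and independent of $\cX$.

\smallskip\noindent\textsf{Step 3: the limit experiment.} The likelihood ratios converge, jointly with the scaled process, to the product of $\exp\big(\theta\cM_1/\sigma^2-\theta^2\oX/(2\sigma^2)\big)$ and the independent likelihood ratio of the Gaussian shift. The first factor is the Girsanov density of \eqref{SDE3} with respect to \eqref{SDE}. It has mean one because \eqref{SDE3} has a unique nonexplosive solution. The product is thus positive with mean one. Le Cam's first and third lemmas \cite[Chapter 6]{vdV} give the remaining assertions.
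\proofend

\noindent\textbf{Proof of Theorem \ref{MU}.} The transition probabilities are linear in $G$. Hence
\[
\frac{\dd P^n_{[t]}}{\dd P^n_{[0]}}=\prod_{k\leq n}(1+t\Lambda_k/r_n),
\]
where $\Lambda_k$ is the variable $\Lambda$ of Lemma \ref{trans} for the transition from $x_k$ to $X_k$. The $\Lambda_k$ are bounded martingale differences with $\EE(\Lambda_k^2\mid\cF_{k-1})\leq C\omega_k$. For large $n$ the Kullback--Leibler divergence of $P^n_{[0]}$ from $P^n_{[t]}$ is therefore at most $t^2r_n^{-2}\sum_k\EE\Lambda_k^2\leq Ct^2$, by Corollary \ref{wts}(i). By the Bretagnolle--Huber inequality, the two error probabilities of any test between these laws add up to at least $\frac12\ee^{-Ct^2}$. Applying this to the test $\{r_n(\mu_n'-\mu)\geq t/2\}$ gives the first claim.

Let $\nu>1$. By Lemma \ref{trans}(iii), $\omega_k^{-1}\EE((\Lambda_k-\omega_kM_k/\sigma^2)^2\mid\cF_{k-1})$ is bounded and tends to $0$ in probability. Since $(k\omega_k)$ is uniformly integrable, $\EE(\Lambda_k-\omega_kM_k/\sigma^2)^2=o(1/k)$. In the same way $\EE|\EE(\Lambda_k^2\mid\cF_{k-1})-\omega_k/\sigma^2|=o(1/k)$. Also $\sum_{k\leq n}\EE(|\Lambda_k|^3+\Lambda_k^4)=O(\log n)$. By Proposition \ref{inter}, $r_n^{-2}\sum_k\Lambda_k^2\stoch\lambda_0/\sigma^2$. A Taylor expansion and \eqref{linmu} now give
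\[
\log\frac{\dd P^n_{[t]}}{\dd P^n_{[0]}}=\frac{\lambda_0}{\sigma^2}\Big(t\,r_n(\tmu_n-\mu)-\frac{t^2}2\Big)+\op(1).
\]
Together with Theorem \ref{WCLS}, this is the second claim.
\proofend

\noindent\textbf{Proof of Theorem \ref{TEST}.} For $\nu=1/2$, the process $\cZ^{\nu,0}$ is half the square of a Wiener process. So $T_\gamma(\cZ^{\nu,0})$ is then a nonnegative Gaussian quadratic form. By \eqref{LT}, for every $\nu$ it is thus a linear combination, with summable nonnegative coefficients, of independent gamma variables with shape $\nu$. Its distribution function is continuous and strictly increasing on $[0,\infty)$. Hence $t_\gamma(\nu)$ is positive and continuous in $\nu$.

Under (U), $\widetilde\kappa_n$ and $\widetilde\nu_n$ are consistent by Theorem \ref{WCLS}. By contiguity they remain so under $P^n_{\theta,w}$. The last assertion of Theorem \ref{LAQ} gives (ii) and the first claim of (i).

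Let $0<\varrho<1$. There is a stationary ergodic version of the process \cite{DL}. The descendants of its initial population die out, so it can be coupled to agree eventually with the zero start process. The stationary mean of $\omega_k(x_k^\top,1)^\top(x_k^\top,1)$ is nonsingular. Otherwise $X_k$ would be an affine function of its past, although $\EE c_k>0$. By the ergodic theorem the WCLS estimator is consistent. The critical value then tends to a positive constant and the test statistic tends to $0$, which completes (i).

For (iii), let $L_n:=\dd P^n_{-m\gamma,w}/\dd P^n_{0,w}$. By Theorem \ref{LAQ}, under $P^n_{0,w}$ it converges in distribution to $L:=\exp\big(\frac\gamma2(\nu-T_\gamma(\cZ^{\nu,0}))\big)$. Since $\EE L=1$, the $L_n$ are uniformly integrable. Put $c:=\exp\big(\frac\gamma2(\nu-t_\gamma(\nu))\big)$. From $\phi_nL_n\leq c\phi_n+(L_n-c)^+$, the upper limit of the power is at most $ca+\EE(L-c)^+=\EE(L\ind\{L\geq c\})$. This is the stated bound, and $\phi_{n,\gamma}$ attains it by (ii).
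\proofend

\section{Appendix}

Condition (U) is assumed in the first three statements. We begin with the Laplace transform of $Z_n=(X_n,\dots,X_{n-p+1})^\top$. The error below is uniform in $n$.

\begin{Lem}\label{Lap}
There is $t_*>0$ such that, for all $n\geq0$ and all $\lambda\in\RR_+^p$ with $t:=\bone^\top\lambda\leq t_*$,
\[
\big|\log\EE\ee^{-\lambda^\top Z_n}+\nu\log(1+\kappa tn)\big|\leq Ct .
\]
If $G$ has an atom at $0$, then $n^\nu\PP(Z_n=0)\to\pi_0\in(0,\infty)$.
\end{Lem}

\proofstart Put $\psi_i(x):=-\log(1-\alpha_i+\alpha_i\ee^{-x})$ and $\psi(x):=-\log\EE\ee^{-x\vare_1}$. Starting from $\lambda^{(0)}:=\lambda\neq0$, define
\[
\lambda^{(k+1)}_i:=\lambda^{(k)}_{i+1}+\psi_i(l_k),\qquad l_k:=\lambda^{(k)}_1,\qquad t_k:=\bone^\top\lambda^{(k)},
\]
with $\lambda^{(k)}_{p+1}:=0$. Successive conditioning gives $-\log\EE\ee^{-\lambda^\top Z_n}=\sum_{k<n}\psi(l_k)$. We have
\begin{equation}\label{dec}
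0\leq t_k-t_{k+1}=l_k-\sum_i\psi_i(l_k)=\tfrac12\sigma^2l_k^2+O(l_k^3).
\end{equation}
For small $t_*$ this gives $t_{k+1}\geq r^{1/4}t_k$, with $r$ as in Section \ref{S5}. Since $\lambda^{(k+1)}=A^\top\lambda^{(k)}+O(t_k^2)$, we have $\lambda^{(k+1)}-t_{k+1}v=B^\top(\lambda^{(k)}-t_kv)+O(t_k^2)$. Therefore
\[
|\lambda^{(k)}-t_kv|\leq C\Big(r^kt_0+\sum_{j<k}r^{k-j}t_j^2\Big)\leq Ct_kd_k,\qquad d_k:=r^{k/2}+t_k .
\]
As $v_1=1/m$, it follows that $l_k=t_k(1/m+O(d_k))$. Now \eqref{dec} gives
\begin{equation}\label{dec2}
t_k-t_{k+1}=t_k^2(\kappa+O(d_k)),\qquad\frac1{t_{k+1}}-\frac1{t_k}=\kappa+O(d_k).
\end{equation}
For small $t_*$ the first relation yields $\kappa t_k^2/2\leq t_k-t_{k+1}+Ct_0^2r^{k/2}$. Hence $\sum_kt_kd_k\leq Ct_0$. Since $\psi(x)=\mu x+O(x^2)$ and $\mu/m=\nu\kappa$, we have $\psi(l_k)=\nu\log(t_k/t_{k+1})+O(t_kd_k)$. Thus
\begin{equation}\label{ser}
-\log\EE\ee^{-\lambda^\top Z_n}=\nu\log(t_0/t_n)+\sum_{k<n}O(t_kd_k).
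\end{equation}
By \eqref{dec2}, $t_0/t_n=1+\kappa t_0n+O(t_0+t_0^2n)=(1+\kappa t_0n)(1+O(t_0))$. This proves the first claim.

To obtain $\PP(Z_n=0)$, start the recursion from $(\infty,\dots,\infty)$. The values $\psi_i(\infty)$ and $\psi(\infty)$ are finite, so $\lambda^{(p)}$ is finite and nonzero. From then on $t_k$ decreases and stays positive. Since $x-\sum_i\psi_i(x)>0$ for $x>0$, we get $l_k\to0$ and hence $t_k\to0$. The preceding estimates thus apply from some index on. By \eqref{dec2}, $nt_n\to1/\kappa$. The series in \eqref{ser} converges absolutely, which proves the second claim.
\proofend

\begin{Cor}\label{wts}
With $h_k$ and $g_k$ as in \eqref{hg}, the following hold.
\begin{itemize}
\item[\rm(i)] $\sum_{k\leq n}\EE(\omega_k+h_k)=O(r_n^2)$. If $\nu<1$, then $\EE\omega_k=O(k^{-\nu})$.
\item[\rm(ii)] $\EE|\omega_k-h_k|+\EE g_k$ is $O(1/k)$ if $\nu=1$ and $o(1/k)$ if $\nu>1$.
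\item[\rm(iii)] If $\nu=1$, then $\EE(g_k\ind\{h_k\leq1/R\})\leq CR^{-1/2}/k$ for all $R\geq1$.
\item[\rm(iv)] If $\nu>1$, then $(kh_k)$ and $(k\omega_k)$ are uniformly integrable.
\end{itemize}
\end{Cor}

\proofstart Let $L$ and $L'$ be convex combinations of the coordinates of $Z_{k-1}$, such as $\ox_k$, $U_{k-1}$ or $X_{k-i}$. With $\hat t:=\min(t,1)$, we claim that for all $t>0$
\begin{equation}\label{two}
\EE\ee^{-tL}\leq C(1+\hat tk)^{-\nu},\qquad
\EE|\ee^{-tL}-\ee^{-tL'}|\leq C\hat t^{\,1/2}(1+\hat tk)^{-\nu}.
\end{equation}
For $t\leq t_*$ the first bound follows from Lemma \ref{Lap}. Applying the lemma to $L$, $L'$ and $(L+L')/2$, the main terms cancel and we get $\EE(\ee^{-tL/2}-\ee^{-tL'/2})^2\leq Ct(1+tk)^{-\nu}$. The Cauchy--Schwarz inequality then gives the second bound. For $t>t_*$ both bounds follow from the first one at $t_*$.

Now $\omega_k=\int_0^\infty\ee^{-t/q-t\ox_k}\,\dd t$ and $h_k=\int_0^\infty\ee^{-t-tU_{k-1}}\,\dd t$. Integrating \eqref{two} gives (i) and
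\[
\EE|\omega_k-h_k|\leq C\int_0^\infty\ee^{-t/q}\,\hat t^{\,1/2}(1+\hat tk)^{-\nu}\,\dd t .
\]
For $t\leq h_k$ we have $tU_{k-1}\leq1$ and $tX_{k-i}\leq C$ for $i\in J_0$. Hence
\[
g_k\leq C\int_0^{h_k}\Big(\sqrt t\,\ee^{-tU_{k-1}}+\sum_{i\in J_0}|\ee^{-tX_{k-i}}-\ee^{-tU_{k-1}}|\Big)\dd t ,
\]
and so $\EE(g_k\ind\{h_k\leq1/R\})\leq C\int_0^{1/R}\sqrt t\,(1+tk)^{-\nu}\,\dd t$. This proves (iii) and, with $R=1$, completes (ii). Finally, for $1<s<\nu$,
\[
\EE h_k^s=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\ee^{-t}\,\EE\ee^{-tU_{k-1}}\,\dd t\leq Ck^{-s}.
\]
Together with (ii), this gives (iv).
\proofend

Next we study a single transition, with $J=J_0$. For $x\in\ZZ_+^J$ and $\beta\in(0,1)^J$, let $B_j$ be binomial with parameters $(x_j,\beta_j)$, let $\vare$ have law $G$, and let these variables be independent. Denote by $f_\beta$ the probability function of $X:=\sum_jB_j+\vare$, and by $f^0$ that of $\sum_jB_j$ when $\beta=\alpha$. Let $\ox$, $\omega$ and $c$ be the functions of $x$ that define $\ox_k$, $\omega_k$ and $c_k$. Put $N:=\sum_j(B_j-\alpha_jx_j)$ and, for a bounded sequence $(w_n)$ in $\RR^J$,
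\[
\delta_n:=\bigg(\frac{f_{\alpha+w_n/\sqrt n}(X)}{f_\alpha(X)}\bigg)^{1/2}-1,\qquad
\Lambda:=\frac{f^0(X-j_1)-f^0(X-j_0)}{(j_1-j_0)f_\alpha(X)} .
\]
The variable $\Lambda$ is used only when $G$ has the atoms $j_0<j_1$.

\begin{Lem}\label{trans}
Under $\beta=\alpha$ the following hold.
\begin{itemize}
\item[\rm(i)] For large $n$ and all $x$, $n\EE\delta_n^2\leq C\big(1+\omega(w_n^\top x)^2\big)$.
\item[\rm(ii)] Let $x$ depend on $n$, with $\ox\to\infty$, $x/\ox\to\bone$, $w_n\to w$ and $\sqrt\omega\,w_n^\top x\to y\in\RR$. Then
\[
2\sqrt n\,\delta_n-\frac y\sigma\frac N{\sqrt c}+\frac{\alpha^\top w}{\sigma^2}\Big(\frac{N^2}c-1\Big)\to0\qquad\text{in }L^2 .
\]
\item[\rm(iii)] For all $x$, $|\Lambda|\leq C$ and $\EE\Lambda^4\leq C\omega^2$. If $\ox\to\infty$ and $x/\ox\to\bone$, then $\sqrt c\,\Lambda-N/\sqrt c\to0$ in $L^2$.
\end{itemize}
\end{Lem}

\proofstart Let $x_*$ be a largest coordinate of $x$, with $*$ denoting its index. Write $\partial$ for the derivative in $\beta$ in the direction $w_n$.

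(i) We may assume $x\neq0$. As in \cite{DAW1}, we write the score as a conditional expectation, but we choose a representation in which the leading terms cancel. Put $\varphi_j(z):=1+\beta_j(z-1)$ and $S_j:=(B_j-\beta_jx_j)/(\beta_j(1-\beta_j))$. Then
\[
\EE_\beta(S_jz^{B_j})=x_j(z-1)\varphi_j^{x_j-1},\qquad
\partial\EE_\beta z^X=\EE_\beta z^X\sum_jw_{n,j}x_j\frac{z-1}{\varphi_j},
\]
and
\[
\frac{z-1}{\varphi_j}=\frac{z-1}{\varphi_*}+(\beta_*-\beta_j)\frac{(z-1)^2}{\varphi_j\varphi_*}.
\]
Comparing generating functions, we obtain
\[
\frac{\partial f_\beta}{f_\beta}(X)=\EE_\beta\bigg(\frac{S_*}{x_*}\Big(w_n^\top x+\sum_{j\neq*}w_{n,j}(\beta_*-\beta_j)S_j\Big)\biggm|X\bigg).
\]
The $S_j$ are independent, and $\EE_\beta S_j^4\leq Cx_*^2$ for $\beta$ near $\alpha$. By Jensen's inequality,
\begin{equation}\label{L4}
\EE_\beta\Big(\frac{\partial f_\beta}{f_\beta}(X)\Big)^4\leq C\big(1+\omega(w_n^\top x)^2\big)^2 .
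\end{equation}
With $\beta=\alpha+sw_n/\sqrt n$, we have
\begin{equation}\label{int}
2\sqrt n\,\delta_n=\int_0^1\frac{\partial f_\beta}{\sqrt{f_\beta f_\alpha}}(X)\,\dd s .
\end{equation}
For every set $F\subset\ZZ_+$, two applications of the Cauchy--Schwarz inequality and \eqref{L4} give
\begin{equation}\label{tail}
n\EE\big(\delta_n^2\ind\{X\in F\}\big)\leq C\big(1+\omega(w_n^\top x)^2\big)\sup_{s\in[0,1]}\PP_\beta(X\in F)^{1/2}.
\end{equation}
The choice $F=\ZZ_+$ proves (i).

(ii) Put $z_l:=(l-\alpha^\top x)/\sqrt c$, and let $\widehat f_\beta$ be the characteristic function of $z_X$. Uniformly in $s\in[0,1]$, we have $\widehat f_\beta(t)\to\ee^{-t^2/2}$. With $z=\ee^{\ii t/\sqrt c}$,
\[
\partial\widehat f_\beta(t)=\widehat f_\beta(t)\Big(w_n^\top x\,(z-1)-\sum_jw_{n,j}\beta_jx_j\frac{(z-1)^2}{\varphi_j(z)}\Big)
\to\ee^{-t^2/2}\Big(\frac{\ii ty}\sigma+\frac{\alpha^\top w}{\sigma^2}t^2\Big).
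\]
Each denominator $\varphi_j$ cancels against a factor of $\widehat f_\beta$, and $|\varphi_j(\ee^{\ii u})|^2=1-2\beta_j(1-\beta_j)(1-\cos u)$. So on $|t|\leq\pi\sqrt c$ both $\widehat f_\beta$ and $\partial\widehat f_\beta$ are bounded by $C(1+t^2)\ee^{-t^2/C}$. Let $\phi$ be the standard normal density and $g(z):=yz/\sigma-\alpha^\top w\,(z^2-1)/\sigma^2$. Fourier inversion gives, uniformly in $l$ and $s$,
\[
\sqrt c\,f_\beta(l)-\phi(z_l)\to0,\qquad\sqrt c\,\partial f_\beta(l)-g(z_l)\phi(z_l)\to0 .
\]
By \eqref{int}, $2\sqrt n\,\delta_n-g(z_X)\to0$ uniformly on $\{|z_X|\leq R\}$. By \eqref{tail} and Chebyshev's inequality, $n\EE(\delta_n^2\ind\{|z_X|>R\})\leq C/R$. Thus $(\sqrt n\,\delta_n)$ is UI$_2$. Since $z_X-N/\sqrt c=\vare/\sqrt c\stoch0$ and $N/\sqrt c$ has bounded moments, (ii) follows.

(iii) We have $f_\alpha(l)\geq C^{-1}(f^0(l-j_0)+f^0(l-j_1))$, so $|\Lambda|\leq C$. Let $f^*$ be the probability function of $B_*$, and put $f^\pm(l):=f^*(l-j_1)\pm f^*(l-j_0)$. The variable $\Lambda$ is the conditional expectation, given $X$, of the analogous ratio formed for $B_*+\vare$. Hence $\EE\Lambda^4\leq C\sum_l(f^-/f^+)^4f^+$.

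For $x_*\geq1$ we have $|f^-/f^+|(l)\leq C(1+|l-\alpha_*x_*|)/x_*$. When $(1+|l-\alpha_*x_*|)/x_*$ is small, this follows from
\[
\frac{f^*(l-1)}{f^*(l)}=\frac{l(1-\alpha_*)}{(x_*-l+1)\alpha_*},
\]
and otherwise it follows from $|f^-|\leq f^+$. The fourth central moment of $B_*$ now gives $\EE\Lambda^4\leq C\omega^2$. Finally, Fourier inversion as in (ii) shows that
\[
c\,\frac{f^0(l-j_1)-f^0(l-j_0)}{j_1-j_0}-z_l\phi(z_l)\to0
\]
uniformly in $l$. So $\sqrt c\,\Lambda-N/\sqrt c\to0$ in probability and, by the fourth moment bound, in $L^2$.
\proofend

We close with the quoted limit theorems. Part (a) is \cite[Corollary 2.2]{IP}, part (b) is \cite[Theorem VIII.3.33]{JS}, and part (c) is a special case of \cite[Theorem 2.2]{KuP}.

\begin{Thm}\label{quoted}
Let $(d_{n,k})_k$ be square integrable martingale differences, and let $k_n(t)$ be finite stopping times which are nondecreasing and right continuous in $t$, with $k_n(0)=0$. Put $W^n_t:=\sum_{k\leq k_n(t)}d_{n,k}$, and let $\langle W^n\rangle$ be its predictable variation. In {\rm(a)} and {\rm(b)} assume the Lindeberg condition: for all $t,\epsilon>0$, the sum over $k\leq k_n(t)$ of the conditional expectations of $|d_{n,k}|^2\ind\{|d_{n,k}|>\epsilon\}$ tends to $0$ in probability.
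\begin{itemize}
\item[\rm(a)] Let $k_n(t)=\nt$ and let $W^n$ be real-valued. Let $g$ be continuous, and let $\dd\mathcal U_t=g(t,\mathcal U_t)\,\dd\cW_t$ have a solution, unique in law, for every initial value. If $\langle W^n\rangle_t-\int_0^tg(s,W^n_s)^2\,\dd s\to0$ locally uniformly in probability, then $W^n$ converges weakly to the solution starting from $0$.
\item[\rm(b)] If $\langle W^n\rangle_t\stoch tS$ for all $t$, with a constant matrix $S$, then $W^n$ converges weakly to a Wiener process with covariance $S$.
\item[\rm(c)] Let $H^n$ be adapted c\`adl\`ag processes, let $(H^n,W^n)$ converge weakly to a continuous process $(H,W)$, and let $\sup_n\EE|W^n_t|^2<\infty$ for all $t$. Then $(H^n,W^n,\int H^n_-\,\dd W^n)\distr(H,W,\int H\,\dd W)$.
\end{itemize}
\end{Thm}

\end{document}
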